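\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\Mod}[1]{#1\text{-}\mathrm{Mod}}
\newcommand{\B}{\mathscr B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
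\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title[The Cline-Parshall-Scott Theorem for arbitrary rings]{The Cline-Parshall-Scott Theorem for arbitrary rings and posets, and stratifications of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev proved that a left Noetherian Laurentian algebra is affine quasihereditary exactly when its module category is an affine highest weight category. We extend this theorem and its stratified versions to all rings with enough idempotents and all weight posets. One convergence condition remains. It is automatic for posets with the ascending chain condition and for all of Kleshchev's categories, including those with infinitely many simple objects. For every poset without the ascending chain condition, we show that it cannot be omitted. As an application, KLR algebras of every symmetrizable type are properly stratified by semicuspidal algebras, for every convex preorder and over every commutative ground ring.
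\end{abstract}

\maketitle

\section{Introduction}

Cline, Parshall and Scott \cite{CPS} identified the finite dimensional algebras whose modules form a highest weight category: they are the ones with a heredity chain of ideals. Kleshchev \cite{K} carried this over to infinite dimensional graded algebras, allowing the endomorphism algebras of standard modules to range over a class $\B$. His main result \cite[Theorem 6.7]{K} states that a left Noetherian Laurentian algebra $H$ over a field is {\em $\B$-quasihereditary} if and only if its finitely generated graded modules form a {\em $\B$-highest weight category}. It also has several {\em stratified} variants. Here `Laurentian' means that the grading is bounded below and has finite dimensional components.

These hypotheses are restrictive. They force the weight poset to be finite, although the categories defined in \cite{K} may have infinite posets. They exclude the non-Noetherian algebras coming from Kac-Moody $2$-categories \cite{Br}. They also exclude integral forms and the ungraded affine cellular algebras of \cite{KX}. Our purpose is to remove all of these hypotheses, and then to treat the motivating example of \cite{K}, the Khovanov-Lauda-Rouquier (KLR) algebras, in arbitrary Lie type.

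Here is an outline of the results. In Section~\ref{SPrel} we introduce filtrations indexed by arbitrary totally ordered sets. They include both the descending filtrations of \cite{K} and ascending transfinite ones. In Section~\ref{SDef} we use them to define $\B$-highest weight categories and $\B$-quasihereditary rings. We call a linear refinement of the weight poset {\em convergent} if the traces of projectives, taken in this order, form such a filtration on each finitely generated projective module. The condition says nothing about the sections of this filtration. The main theorem is proved in Section~\ref{SCPS}.

\begin{ThmA}
Let $H$ be any ring with enough idempotents, graded or not, and let $\B$ be any class of rings. Then $H$ is $\B$-quasihereditary if and only if $\Mod H$ is a $\B$-highest weight category with respect to a poset having a convergent linear refinement. The same holds for the $\B$-stratified, $\B$-standardly stratified and $\B$-properly stratified versions.
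\end{ThmA}

Theorem~\ref{TCPS} is a more precise form of Theorem A. One would like to drop convergence as well. The next result says how far this is possible.

\begin{ThmB}
\begin{enumerate}
\item[{\rm (i)}] Let $\Mod H$ be stratified with respect to a poset $\Xi$. A convergent refinement exists if\, $\Xi$ satisfies the ascending chain condition. Every linear refinement is convergent if the standard filtrations of the projectives are indexed by natural numbers, as they are in \cite{K}.
\item[{\rm (ii)}] Suppose that\, $\Xi$ contains an infinite ascending chain, and let $F$ be a field. Then there is a locally finite dimensional $F$-algebra $H$ such that $\Mod H$ is an $\{F\}$-highest weight category with poset\, $\Xi$, but $H$ has no stratifying chain at all.
\end{enumerate}
\end{ThmB}

This is contained in Propositions~\ref{PConv} and~\ref{PCounter}. In particular, for a finite poset Theorem A holds for every ring with no side condition. Moreover, {\em every} $\B$-highest weight category in the sense of \cite{K}, with finitely many simple objects or not, is the category of finitely generated modules over a $\B$-quasihereditary algebra; see Corollary~\ref{CKl}.

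Section~\ref{SKLR} concerns the KLR algebras $R_\al$. The problem of stratifying them outside finite type was raised in \cite[\S10.1]{K}. A convex preorder on the positive roots determines {\em semicuspidal} quotients $C_\be$ of the algebras $R_\be$. For each decreasing decomposition $\la=(\be_1,\dots,\be_m)$ of $\al$, we then have the induced module $\De(\la)=C_{\be_1}\circ\dots\circ C_{\be_m}$.

\begin{ThmC}
Let $R_\al$ be a KLR algebra of any symmetrizable type, with any parameters, over any commutative ring $\Bbbk$. Fix any convex preorder on the positive roots.
\begin{enumerate}
\item[{\rm (i)}] $R_\al$ is properly stratified, with standard modules $\De(\la)$ and strata $C_{\be_1}\otimes\dots\otimes C_{\be_m}$.
\item[{\rm (ii)}] Each $C_\be$ is projective over $\Bbbk$. Its graded rank depends neither on $\Bbbk$ nor on the parameters.
\item[{\rm (iii)}] If $\Bbbk$ is a field, then $\Hom(\De(\la),\De(\mu))=0$ for $\la\neq\mu$, and $\pd\De(\la)\leq\hgt(\al)-m$.
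\end{enumerate}
\end{ThmC}

For the proof see Theorems~\ref{TKLR} and~\ref{TRing} and Corollary~\ref{CKLR}. We do not describe the algebras $C_\be$ explicitly.

\subsection*{Comments on the existing literature}
Several extensions of the Cline-Parshall-Scott Theorem have appeared since \cite{K}. Krause \cite{Kr} and Wiggins \cite{W} work with recollements and finite posets. Brundan and Stroppel \cite{BS} work over a field with upper finite, lower finite or essentially finite categories. Brundan \cite{Br} derives a highest weight theory from a triangular basis for non-Noetherian, locally Laurentian algebras; in our conventions his posets are upper finite. Feigin, Khoroshkin, Makedonskyi and Orr \cite{FKMO} give homological characterizations for lower finite posets and finite composition multiplicities. The closest result to Theorem A is that of Mendoza, Ort\'iz, S\'aenz and Santiago \cite{MOSS}. They treat Hom-finite rings with enough idempotents, reverse well-ordered weights and finite standard filtrations.

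The use of trace filtrations goes back to Dlab and Ringel \cite{DR2}, and for finite posets our argument is close to the classical one. We follow Rouquier \cite{R1} in dispensing with projective covers, and Brundan \cite{Br} in allowing infinite direct sums as sections. The new point is the rearrangement of infinite filtrations in Lemma~\ref{LRearr}, where induction on the poset is not available.

Over a field, Theorem C(i) is known in finite type \cite{Ka,BKM}. In symmetric affine type it is due to McNamara \cite{McN} in characteristic zero and to Kleshchev and Muth \cite{KM} in large characteristic; see also \cite{MM}. The strongest earlier result known to us is Murata's \cite{Mu}. It covers all convex orders in affine type and, in general type, the stratifications attached to reduced expressions of Weyl group elements, where all roots outside a finite inversion set are kept together. The vanishing of homomorphisms in Theorem C(iii) was proved in finite type by Kleshchev and Steinberg \cite{KS}.

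Our proof of Theorem C does not use these results. It rests on the cuspidal decomposition of Tingley and Webster \cite{TW} and on the intertwiners of \cite{KKK}. The idea of proving injectivity by means of intertwiners appears in \cite{KK} and \cite{Mu}. What we add is an induction which proves, together with the stratification, that the product of the polynomial generators is a non-zero-divisor in $C_\be$.

\section{Preliminaries}\label{SPrel}

\subsection{Graded rings}
Let $H$ be a $\Z$-graded ring with {\em enough idempotents}. This means that $H=\bigoplus_{i,j}e_iHe_j$ for a family of orthogonal idempotents $e_i$ of degree zero. Modules and ideals are graded, and modules satisfy $HV=V$. The category of left modules with degree preserving maps is $\Mod H$. We write $\hom$ for its morphisms, $q$ for the degree shift, and $\Hom(U,V)=\bigoplus_n\hom(q^nU,V)$. By $\Add V$ we mean the class of direct summands of arbitrary direct sums of shifts of $V$. Sections~\ref{SPrel}--\ref{SCPS} apply to ungraded rings on omitting all shifts.

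The letter $P$ always denotes a finitely generated projective module, and we put
$$V(P):=\hom(P,V).$$
This functor of $V$ is exact, and it commutes with direct sums and with sums of submodules. A submodule $U\subseteq V$ is determined by the groups $U(P)$.

Let $(P_\xi)_{\xi\in\Xi}$ be a family of finitely generated projective modules. For $\Si\subseteq\Xi$, the {\em trace} $V[\Si]$ is the sum of the images of all homogeneous maps $P_\xi\to V$ with $\xi\in\Si$. Traces are preserved by direct sums and by surjections. Hence $H[\Si]$ is a two-sided ideal and $V[\Si]=H[\Si]V$. The family is {\em generating} if $H[\Xi]=H$. In that case every $P$ is a summand of a finite direct sum of shifts of the $P_\xi$. We use abbreviations such as $V[\xi]$ and $V[>\xi]$.

\subsection{Filtrations}

\begin{Definition}\label{DFil}
Let $T$ be a totally ordered set. A {\em filtration} of $V$ indexed by $T$ is a family of submodules $V_t\supseteq V_t^+$, with $V_t^+\supseteq V_s$ for $s>t$, such that the following hold for every $P$:
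\begin{enumerate}
\item[{\tt (F1)}] Each non-zero $f\in V(P)$ lies in $V_t(P)\setminus V_t^+(P)$ for some $t$. This $t$ is unique, and is called the {\em index} of $f$.
\item[{\tt (F2)}] There is no infinite strictly increasing sequence of indices of elements of $V(P)$.
\end{enumerate}
The modules $V_t/V_t^+$ are the {\em sections}. They are allowed to be zero.
\end{Definition}

A continuous well-ordered ascending chain from $0$ to $V$ is a filtration, with $T$ ordered in reverse. A chain $V=V_0\supseteq V_1\supseteq\cdots$ with zero intersection is a filtration whenever all $V(P)$ are finite dimensional over a ground field. This is the situation in \cite{K}.

The submodules $V_t$ and $V_t^+$ inherit filtrations indexed by $\{s\geq t\}$ and $\{s>t\}$ respectively. A non-empty finite sum of elements of $V(P)$ with pairwise distinct indices is non-zero, its index being the least of these indices.

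\begin{Lemma}\label{LGen}
Let $V$ have a filtration with sections $S_t$.
\begin{enumerate}
\item[{\rm (i)}] Fix $P$ and a submodule $U\subseteq V$. If $V_t(P)\subseteq V_t^+(P)+U(P)$ for all $t$, then $U(P)=V(P)$.
\item[{\rm (ii)}] If $S_t=S_t[\Si]$ for all $t$, then $V=V[\Si]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Otherwise {\tt (F2)} provides $f\in V(P)\setminus U(P)$ of maximal index $t$. Subtracting a suitable element of $U(P)$ from $f$ gives an element of $V_t^+(P)\setminus U(P)$, whose index is larger.

(ii) We have $V_t=V_t^++V_t[\Si]$, so (i) applies to $U=V[\Si]$ and every $P$.
\end{proof}

\section{$\B$-stratified categories and rings}\label{SDef}

\subsection{Definitions}
Let $(P_\xi)_{\xi\in\Xi}$ be a generating family indexed by an arbitrary poset. Define the {\em standard modules} by
$$K_\xi:=P_\xi[\not\leq\xi],\qquad \De_\xi:=P_\xi/K_\xi .$$
Every $S\in\Add\De_\xi$ satisfies
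\begin{equation}\label{EStand}
S=S[\xi],\qquad \Hom(P_\eta,S)=0\ \text{ unless }\eta\leq\xi .
\end{equation}
A {\em $\De$-filtration} is a filtration together with {\em labels} $\xi_t\in\Xi$ such that the $t$th section lies in $\Add\De_{\xi_t}$.

\begin{Definition}\label{DCat}
The category $\Mod H$ is {\em stratified} with respect to $(P_\xi)_{\xi\in\Xi}$ if:
\begin{enumerate}
\item[{\tt (SC)}] For each $\xi$, the module $K_\xi$ has a $\De$-filtration with all labels greater than $\xi$.
\end{enumerate}
\end{Definition}

\begin{Definition}\label{DChain}
Let $\Xi$ be a totally ordered set. Consider two-sided ideals $J_\xi\supseteq J_\xi^+$ such that $(J_\xi P,J_\xi^+P)_{\xi\in\Xi}$ is a filtration of every $P$. Suppose also that finitely generated projective $H$-modules $P_\xi$ are given, and put $\De_\xi:=P_\xi/J_\xi^+P_\xi$. These data form a {\em stratifying chain} if for all $\xi$:
\begin{enumerate}
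\item[{\tt (SI1)}] $\Hom(J_\xi/J_\xi^+,H/J_\xi)=0$;
\item[{\tt (SI2)}] $\Add(J_\xi/J_\xi^+)=\Add\De_\xi$.
\end{enumerate}
A ring with a stratifying chain is called {\em stratified}.
\end{Definition}

In particular, $J_\xi/J_\xi^+$ is then projective over $H/J_\xi^+$. We do not assume in Definition~\ref{DChain} that the family $(P_\xi)$ is generating, or that the ideals are traces.

Let $\B$ be a class of graded rings. In either of the two definitions put $B_\xi:=\End(\De_\xi)^{\rm op}$, and call these rings the {\em strata}. The category or ring is {\em $\B$-stratified} if all $B_\xi$ lie in $\B$. Consider further the right $B_\xi$-modules $\Hom(P,\De_\xi)$, for all $P$ and $\xi$. A $\B$-stratified category or ring is called
\begin{itemize}
\item {\em $\B$-standardly stratified} if these modules are finitely generated;
\item {\em $\B$-properly stratified} if they are finitely generated and flat;
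\item {\em $\B$-highest weight} (for categories) or {\em $\B$-quasihereditary} (for rings) if they are finitely generated and projective.
\end{itemize}
If $\B$ consists of connected graded algebras, `projective' here is the same as `free', and `standardly stratified' gives the weak versions of \cite{K}. We drop $\B$ from the terminology when no condition is put on the strata. The comparison with \cite{K} is completed in \S\ref{SSKl}.

\subsection{Convergence}
Let $(P_\xi)_{\xi\in\Xi}$ be a generating family, and let $\preceq$ be a total order refining the partial order of $\Xi$. The {\em trace chain} of a module $V$ is the family $(V[\succeq\xi],V[\succ\xi])_{\xi\in\Xi}$. We call $\preceq$ {\em convergent} if the trace chain of each $P_\eta$ satisfies {\tt (F1)} and {\tt (F2)}. These conditions pass to shifts, finite direct sums and summands. So the trace chain of every finitely generated projective module is then a filtration.

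\begin{Proposition}\label{PConv}
\begin{enumerate}
\item[{\rm (i)}] If\, $\Xi$ satisfies the ascending chain condition, then it has a convergent refinement.
\item[{\rm (ii)}] If\, {\tt (SC)} holds with filtrations indexed by subsets of $\Z_{\geq0}$, then every linear refinement is convergent.
\item[{\rm (iii)}] Suppose that for all $\eta$ and $P$ there is a quotient $W$ of $P_\eta$ such that $P_\eta(P)\to W(P)$ is bijective and $\Hom(P_\xi,W)=0$ for all but finitely many $\xi$. Then every linear refinement is convergent.
\end{enumerate}
\end{Proposition}
\begin{proof}
Fix $V=P_\eta$ and $P$.

(i) A well-founded partial order extends to a well-order. So we can choose $\preceq$ with the ascending chain condition, which gives {\tt (F2)}. Let $0\neq f\in V(P)$. Since $P$ is finitely generated, $f\in V[\succeq\xi](P)$ for some $\xi$; take the greatest such $\xi$. The module $V[\succ\xi]$ is the sum of the chain of submodules $V[\succeq\zeta]$ with $\zeta\succ\xi$. Using finite generation again, we get $f\notin V[\succ\xi](P)$.

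For (ii) and (iii), it is enough to find a quotient $W$ of $V$ and a finite set $\Omega\subseteq\Xi$ such that $V(P)\to W(P)$ is bijective and
\begin{equation}\label{EOmega}
W[\Si]=W[\Si\cap\Omega]\quad\text{for every upper set $\Si$ of $(\Xi,\preceq)$.}
\end{equation}
Indeed, $V[\Si](P)$ is then identified with $W[\Si\cap\Omega](P)$, so every non-zero element of $V(P)$ has an index, and this index lies in $\Omega$. In (iii) we take $\Omega=\{\xi\mid\Hom(P_\xi,W)\neq0\}$.

In (ii), $V$ has a $\De$-filtration indexed by natural numbers. By {\tt (F2)}, only finitely many indices occur in $V(P)$, so $V_r^+(P)=0$ for some $r$. The module $W:=V/V_r^+$ has a finite $\De$-filtration, with sections $S_t$ say. Let $\Omega$ be its set of labels. Let $\Si$ be an upper set, and let $P'$ be a shift of $P_\zeta$ with $\zeta\in\Si$. If $\xi_t\notin\Si$, then $S_t(P')=0$ by \eqref{EStand}. If $\xi_t\in\Si$, then $W_t\subseteq W_t^++W[\Si\cap\Omega]$. Lemma~\ref{LGen}(i) gives $W(P')=W[\Si\cap\Omega](P')$, and \eqref{EOmega} follows.
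\end{proof}

\section{The Cline-Parshall-Scott Theorem}\label{SCPS}

\subsection{Rearranging $\De$-filtrations}

\begin{Lemma}\label{LRearr}
Let $\Xi$ be totally ordered. Suppose that $V$ has a $\De$-filtration with sections $S_t$ and labels $\xi_t$, and that the trace chain of $V$ is a filtration. Then
$$V[\geq\xi]/V[>\xi]\cong\bigoplus_{t:\ \xi_t=\xi}S_t\qquad(\xi\in\Xi).$$
\end{Lemma}
\begin{proof}
The section $S_t$ is a projective module over $H/H[>\xi_t]$. So the surjection $V_t/V_t[>\xi_t]\to S_t$ has a splitting $g_t$. Compose $g_t$ with the natural map to $V/V[>\xi_t]$. Since $S_t=S_t[\xi_t]$, these composites add up to maps
$$h_\xi:\bigoplus_{\xi_t=\xi}S_t\to V[\geq\xi]/V[>\xi].$$
For $0\neq x\in S_t(P)$, a {\em lift} of $x$ is an element of $V_t(P)$ mapping to $g_t\circ x$. Lifts exist because $P$ is projective. In the given $\De$-filtration, a lift of $x$ has index $t$. Modulo $V[>\xi_t]$, it equals $h_{\xi_t}\circ x$.

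We first show that $h_\xi$ is surjective. Let $U$ be the preimage of its image in $V$, and let $P$ be a shift of $P_\xi$. We claim that $V_t(P)\subseteq V_t^+(P)+U(P)$ for all $t$. If $\xi_t<\xi$, this holds because $S_t(P)=0$. If $\xi_t=\xi$, it holds because lifts lie in $U(P)$. If $\xi_t>\xi$, it holds because $V_t=V_t^++V_t[\xi_t]$ and $V[>\xi]\subseteq U$. By Lemma~\ref{LGen}(i), $U(P)=V(P)$. Thus $U\supseteq V[\xi]$, and so $U=V[\geq\xi]$.

Next, let $P$ be arbitrary. We claim that every $f\in V[>\xi](P)$ is a finite sum of lifts having pairwise distinct indices $t$, all with $\xi_t>\xi$. If $f\neq0$, let $\eta>\xi$ be the index of $f$ in the trace chain. As $h_\eta$ is surjective, we can subtract from $f$ finitely many lifts, with distinct indices and label $\eta$, so that the difference lies in $V[>\eta](P)$. Now repeat. The labels increase strictly, so the process stops by {\tt (F2)} for the trace chain. This proves the claim.

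Finally, suppose that $h_\xi\circ x=0$ for some non-zero $x=\sum x_t$, where the sum is finite, $0\neq x_t\in S_t(P)$ and $\xi_t=\xi$. Choose a lift of each $x_t$. The sum of these lifts lies in $V[>\xi](P)$, so by the claim it is also a sum of lifts with labels greater than $\xi$. We obtain a vanishing non-empty sum of elements with pairwise distinct indices, which is impossible. Hence $h_\xi$ is injective.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{TCPS}
Let $H$ be a graded ring with enough idempotents.
\begin{enumerate}
\item[{\rm (i)}] Suppose that $\Mod H$ is stratified with respect to $(P_\xi)_{\xi\in\Xi}$, and let $\preceq$ be a convergent refinement. Then the ideals $J_\xi:=H[\succeq\xi]$ and $J_\xi^+:=H[\succ\xi]$, together with the modules $P_\xi$, form a stratifying chain. Moreover, $J_\eta P_\xi=J_\eta^+P_\xi$ unless $\eta\geq\xi$.
\item[{\rm (ii)}] Suppose that $(J_\xi,J_\xi^+,P_\xi)_{\xi\in\Xi}$ is a stratifying chain. Then the family $(P_\xi)$ is generating, $J_\xi=H[\geq\xi]$ and $J_\xi^+=H[>\xi]$. The order of\, $\Xi$ is convergent, and $\Mod H$ is stratified with respect to $(P_\xi)$.
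\end{enumerate}
In both parts, the modules $\De_\xi$ of Definitions~\ref{DCat} and~\ref{DChain} coincide. Consequently the category is $\B$-stratified (resp.\ $\B$-standardly stratified, $\B$-properly stratified, $\B$-highest weight) if and only if the chain makes $H$ a $\B$-stratified (resp.\ $\B$-standardly stratified, $\B$-properly stratified, $\B$-quasihereditary) ring.
\end{Theorem}
\begin{proof}
(i) By {\tt (SC)} and Lemma~\ref{LGen}(ii),
$$K_\xi=K_\xi[>\xi]\subseteq P_\xi[\succ\xi]\subseteq P_\xi[\not\leq\xi]=K_\xi .$$
So $K_\xi=J_\xi^+P_\xi$, and passing from $\leq$ to $\preceq$ does not change the standard modules. Putting $\De_\xi$ on top of the filtration of $K_\xi$ gives a $\De$-filtration of $P_\xi$ with labels $\geq\xi$. By Lemma~\ref{LRearr}, the module $J_\eta P_\xi/J_\eta^+P_\xi$ lies in $\Add\De_\eta$, and it is zero unless $\eta\geq\xi$.

By additivity, $J_\eta P/J_\eta^+P\in\Add\De_\eta$ for every $P$. Summing over the modules $He_i$, we get $J_\eta/J_\eta^+\in\Add\De_\eta$. Conversely, $P_\eta$ is a summand of a direct sum of shifts of $H$, so $\De_\eta=J_\eta P_\eta/J_\eta^+P_\eta$ lies in $\Add(J_\eta/J_\eta^+)$. This proves {\tt (SI2)}. The module $J_\eta/J_\eta^+$ is generated by images of $P_\eta$, and $\Hom(P_\eta,H/J_\eta)=0$. This proves {\tt (SI1)}. The ideals filter every $P$ by convergence.

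(ii) By {\tt (SI1)} and {\tt (SI2)},
$$\Hom(P_\xi,H/J_\xi)=\Hom(\De_\xi,H/J_\xi)=0 .$$
So $H[\xi]\subseteq J_\xi$ for all $\xi$. It follows that $H[\geq\xi]\subseteq J_\xi$ and $H[>\xi]\subseteq J_\xi^+$.

For any $P$, the section $J_\eta P/J_\eta^+P$ lies in $\Add(J_\eta/J_\eta^+)=\Add\De_\eta$, so it is generated by images of $P_\eta$. Apply Lemma~\ref{LGen}(ii) to the filtered modules $P$, $J_\xi P$ and $J_\xi^+P$. This gives
$$P=P[\Xi],\qquad J_\xi P\subseteq P[\geq\xi],\qquad J_\xi^+P\subseteq P[>\xi].$$
Taking $P=He_i$, we see that the family is generating and that the ideals are the stated traces. The order is therefore convergent, and $K_\xi=J_\xi^+P_\xi$. The filtration $(J_\eta P_\xi,J_\eta^+P_\xi)_{\eta>\xi}$ of this module verifies {\tt (SC)}.

The last assertion holds because the additional conditions involve only the modules $\De_\xi$.
\end{proof}

\subsection{Noetherian Laurentian categories}\label{SSKl}
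Let $\mathbf C$ be a Noetherian Laurentian category in the sense of \cite[\S3.1]{K}, with indecomposable projectives $P(\pi)$, $\pi\in\Pi$. The set $\Pi$ may be infinite. Put
$$H_{\mathbf C}:=\Big(\bigoplus_{\pi,\sigma\in\Pi}\Hom(P(\pi),P(\sigma))\Big)^{\rm op}.$$
Every object of $\mathbf C$ has a presentation by finite sums of shifts of the $P(\pi)$, see \cite[Corollary 3.4]{K}. So $\bigoplus_\pi\Hom(P(\pi),-)$ identifies $\mathbf C$ with the category of finitely presented $H_{\mathbf C}$-modules. As the $P(\pi)$ are Noetherian, these are all the finitely generated modules. For a surjection $\varrho:\Pi\to\Xi$ with finite fibers, put $P_\xi:=\bigoplus_{\varrho(\pi)=\xi}P(\pi)$. Then our $\De_\xi$ and $B_\xi$ are those of \cite{K}.

\begin{Corollary}\label{CKl}
In this situation every linear refinement of\, $\Xi$ is convergent. If $\mathbf C$ is $\B$-highest weight in the sense of \cite{K}, then $H_{\mathbf C}$ is $\B$-quasihereditary, and likewise for the weak and stratified versions. For finite $\Pi$, Theorem~\ref{TCPS} specializes to \cite[Theorem 6.7]{K}.
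\end{Corollary}
\begin{proof}
By the axioms of $\mathbf C$, each $P_\eta$ has a descending chain of subobjects of finite colength with zero intersection, and $P_\eta(P)$ is finite dimensional. So Proposition~\ref{PConv}(iii) applies.

The $\De$-filtrations of \cite{K} are $\De$-filtrations in our sense. Interleaving those of the finitely many summands $K(\pi)$ of $K_\xi$ gives {\tt (SC)}. The weak standardization functor of \cite{K} is $\De_\xi\otimes_{B_\xi}-$, and it is exact precisely when all $\Hom(P,\De_\xi)$ are flat. So the additional conditions of \cite{K} are the same as ours, and Theorem~\ref{TCPS}(i) gives the second assertion.

Now let $\Pi$ be finite. By the Krull-Schmidt Theorem, a finitely generated module in $\Add\De_\eta$ is a finite direct sum of shifts of standard objects $\De(\sigma)$ with $\varrho(\sigma)=\eta$. So if {\tt (SC)} holds, then by Theorem~\ref{TCPS}(i) the trace chain of each $K(\pi)$ refines to a finite filtration of the kind required in \cite{K}. For the same reason our chain of ideals is stratifying in the sense of \cite{K}. Conversely, a stratifying chain in the sense of \cite{K} satisfies Definition~\ref{DChain}, since finitely generated projective modules lift from any quotient of a semiperfect ring.
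\end{proof}

\subsection{Convergence cannot be omitted}

\begin{Proposition}\label{PCounter}
Let $\Xi$ be a poset containing an infinite ascending chain, and let $F$ be a field. There is an ungraded $F$-algebra $H$, with all $e_iHe_j$ finite dimensional, such that $\Mod H$ is $\{F\}$-highest weight with poset\, $\Xi$, but $H$ has no stratifying chain.
\end{Proposition}
\begin{proof}
First let $\Xi=\{-1<0<1<\cdots\}$. Consider the quiver with vertex set $\Xi$ and arrows
$$-1\to 2i,\qquad 2i\to 2i\pm1,\qquad 2i-1\to0,\qquad 0\to-1\qquad\quad(i\geq1).$$
Let $A$ be its path algebra modulo the following relations: a path which enters the vertex $-1$ and then leaves it is zero, and any two of the remaining paths with the same source, target and length are equal. Let $P_x$ be the projective module spanned by the paths starting at $x$. The radical layers of these modules, separated by bars, are
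\begin{gather*}
P_0=(0\,|\,{-1}),\qquad P_{2i-1}=(2i-1\,|\,0\,|\,{-1}),\qquad P_{2i}=(2i\,|\,2i-1,2i+1\,|\,0\,|\,{-1}),\\
P_{-1}=(-1\,|\,2,4,\dots\,|\,1,3,\dots\,|\,0\,|\,{-1}).
\end{gather*}
Thus $\De_{-1}$ is simple, $\De_0=P_0$, $\De_{2i-1}=P_{2i-1}$, $\De_{2i}=(2i\,|\,2i-1)$ and $K_{2i}\cong\De_{2i+1}$. Let $V_i\subseteq P_{-1}$ be generated by the arrows $-1\to2j$ with $j\geq i$. Then
$$V_1=K_{-1},\qquad V_i/V_{i+1}\cong\De_{2i},\qquad \textstyle\bigcap_iV_i\cong\De_0 .$$
This is a $\De$-filtration of $K_{-1}$ indexed by $\{1,2,\dots\}\cup\{\infty\}$. So $\Mod A$ is $\{F\}$-highest weight.

Let $L'_x$ be the simple right $A$-module at $x$. Form the bimodule $M:=\bigoplus_x\De_{x+1}\otimes_FL'_x$ and the algebra $H:=A\oplus M$ with $M^2=0$. The indecomposable projective $H$-module $\hat P_x$ has radical $\operatorname{rad}P_x\oplus\De_{x+1}$. So the standard modules are unchanged, and $K_x$ is replaced by $K_x\oplus\De_{x+1}$. Hence $\Mod H$ is $\{F\}$-highest weight, and no $\De_x$ is projective over $H$.

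Suppose that $H$ has a stratifying chain, indexed by any totally ordered set. By Theorem~\ref{TCPS}(ii), each of its ideals is the trace of some set of modules $\hat P_x$. The non-zero cycle $p\in A$ of length four at $-1$ can be routed through any vertex, so it lies in every non-zero such trace. Let $\xi$ be the index of $p$ in the chain. Then $J_\xi^+=0$. So $J:=J_\xi$ is a projective left module, and it is the trace of $\{\hat P_x\mid x\in X\}$ for a finite non-empty set $X$.

Put $x:=\min X$. If $x\geq0$, then $J\hat P_{x-1}$ has $\De_x$ as a summand. If $x=-1$ and $j$ is odd and greater than $\max X$, then $J\hat P_j$ is isomorphic to $\De_{-1}$ or $\De_0$. Both cases contradict the projectivity of $J$.

For general $\Xi$, place $H$ on an ascending chain and take its direct sum with one copy of $F$ for each remaining weight. The same argument applies to the components of the ideals in $H$.
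\end{proof}

\subsection{A criterion}
The following test for a stratifying chain will be used for KLR algebras. Compare \cite[Statement 7]{DR1}.

\begin{Lemma}\label{LCrit}
Let $\Xi$ be finite and totally ordered, and let $(e_\xi)_{\xi\in\Xi}$ be degree zero idempotents generating a unital ring $H$ as an ideal. Take $P_\xi=He_\xi$. Put $\bar H_\xi:=H/H[>\xi]$, so that $\De_\xi=\bar H_\xi e_\xi$ and $B_\xi=e_\xi\bar H_\xi e_\xi$. Suppose that for all $\xi$:
\begin{enumerate}
\item[{\rm (a)}] $e_\xi\bar H_\xi$ is a projective left $B_\xi$-module;
\item[{\rm (b)}] $\De_\xi$ has no non-zero submodule annihilated by $e_\xi$.
\end{enumerate}
Then multiplication gives isomorphisms $\De_\xi\otimes_{B_\xi}e_\xi\bar H_\xi\cong H[\geq\xi]/H[>\xi]$, and the trace ideals form a stratifying chain.
\end{Lemma}
\begin{proof}
The multiplication map is surjective. It becomes bijective after multiplying by $e_\xi$ on the left, so its kernel is annihilated by $e_\xi$. By (a) its source lies in $\Add\De_\xi$, so by (b) the kernel is zero. Since $\De_\xi$ is a summand of $\bar H_\xi e_\xi\bar H_\xi$, we get {\tt (SI2)}. Condition {\tt (SI1)} holds because this ideal is generated by an idempotent.
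\end{proof}

\section{KLR algebras}\label{SKLR}

\subsection{Notation}
Fix a symmetrizable Cartan matrix $(c_{ij})_{i,j\in I}$, with simple roots $\al_i$, positive roots $\Phi_+$, monoid $Q_+=\sum_i\Z_{\geq0}\al_i$, and invariant form satisfying $(\al_i,\al_i)\in2\Z_{>0}$. Let $\Bbbk$ be a commutative ring. The {\em parameters} are polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\Bbbk[u,v]$ with $Q_{ii}=0$. For $i\neq j$, we require that $Q_{ij}$ be homogeneous of degree $-2(\al_i,\al_j)$, where $\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$, and that the coefficient of $u^{-c_{ij}}$ be a unit.

Let $\al\in Q_+$ have height $n$, and let $I^\al\subseteq I^n$ be the set of words of weight $\al$. The algebra $R_\al$ of \cite{KL,R2} is generated by orthogonal idempotents $1_\nu$ ($\nu\in I^\al$) with sum $1$, elements $x_1,\dots,x_n$ commuting with these and with each other, and elements $\tau_1,\dots,\tau_{n-1}$. The remaining relations are
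\begin{gather*}
\tau_a1_\nu=1_{s_a\nu}\tau_a,\qquad \tau_a\tau_b=\tau_b\tau_a\ \ (|a-b|>1),\qquad \tau_a^21_\nu=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})1_\nu,\\
(\tau_ax_b-x_{s_a(b)}\tau_a)1_\nu=\delta_{\nu_a,\nu_{a+1}}(\delta_{b,a+1}-\delta_{b,a})1_\nu,\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)1_\nu=\delta_{\nu_a,\nu_{a+2}}
\tfrac{Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}1_\nu .
\end{gather*}
The grading is given by $\deg x_a1_\nu=(\al_{\nu_a},\al_{\nu_a})$ and $\deg\tau_a1_\nu=-(\al_{\nu_a},\al_{\nu_{a+1}})$. There is an anti-involution fixing the generators. Choose a reduced expression for each $w\in S_n$, and let $\tau_w$ be the corresponding product. The Basis Theorem \cite{KL,R2} says that the elements $\tau_wx_1^{k_1}\cdots x_n^{k_n}1_\nu$ form a $\Bbbk$-basis of $R_\al$. The $S_n$-invariant elements of $\bigoplus_\nu\Bbbk[x_1,\dots,x_n]1_\nu$ are central. In particular,
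$$z_\al:=x_1\cdots x_n$$
is a homogeneous central non-zero-divisor. Over a field, $R_\al$ is Noetherian and Laurentian.

Let $\la=(\be_1,\dots,\be_m)$ be a sequence of non-zero elements of $Q_+$ with sum $\al$. It divides $\{1,\dots,n\}$ into consecutive {\em blocks} of sizes $\hgt\be_i$. Let $I^\la$ be the set of words whose $i$th block has weight $\be_i$ for all $i$, and put $1_\la:=\sum_{\nu\in I^\la}1_\nu$. The algebra $R_\la:=R_{\be_1}\otimes\dots\otimes R_{\be_m}$ embeds in $1_\la R_\al1_\la$. Let $D_\la$ be the set of permutations which are increasing on each block. Then $R_\al1_\la$ is a free right $R_\la$-module on $\{\tau_w1_\la\mid w\in D_\la\}$. So induction is exact, and
\begin{equation}\label{EInd}
\Ind M:=R_\al1_\la\otimes_{R_\la}M=\bigoplus_{w\in D_\la}\tau_w\otimes M .
\end{equation}
In particular, the words $\nu$ with $1_\nu\Ind M\neq0$ are the shuffles of the blocks of the words of $M$. We write $M_1\circ\dots\circ M_m$ for $\Ind(M_1\otimes\dots\otimes M_m)$.

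\subsection{Submodules of induced modules}
In this subsection $\Bbbk$ is a field. Put $\rho_{ij}:=Q_{ij}$ for $i\neq j$ and $\rho_{ii}(u,v):=u-v$. Define
$$r_\la:=\sum_{\nu\in I^\la}\ \prod_{a<b}\rho_{\nu_a\nu_b}(x_a,x_b)1_\nu,$$
where the product is over the pairs $a<b$ lying in different blocks. This is a homogeneous element of the center $Z_\la$ of $R_\la$.

\begin{Lemma}\label{LSub}
Let $M$ be an $R_\la$-module on which $r_\la$ acts injectively. Then $\Ind M$ has no non-zero submodule annihilated by $1_\la$.
\end{Lemma}
\begin{proof}
Since $\Ind M$ embeds in $\Ind(M[r_\la^{-1}])$, we may assume that $r_\la$ is invertible on $M$. Then each factor $\rho_{\nu_a\nu_b}(x_a,x_b)$ of $r_\la1_\nu$ is invertible on $1_\nu M$.

Following \cite[\S1.3]{KKK}, put $\varphi_a1_\nu:=(\tau_a(x_a-x_{a+1})+1)1_\nu$ if $\nu_a=\nu_{a+1}$, and $\varphi_a1_\nu:=\tau_a1_\nu$ otherwise. The relations give
\begin{gather*}
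\varphi_a1_\nu=1_{s_a\nu}\varphi_a,\qquad \varphi_ax_b=x_{s_a(b)}\varphi_a,\\
\varphi_a^21_\nu=\big(Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})+\delta_{\nu_a,\nu_{a+1}}\big)1_\nu .
\end{gather*}
For $w\in D_\la$, let $\varphi_w$ be the product of the $\varphi_a$ along the chosen reduced expression, and let $\varphi'_w$ be the product in the opposite order. Then
\begin{equation}\label{EPhi}
\varphi_w1_\nu\equiv\tau_w\prod_{\nu_a=\nu_b}(x_a-x_b)1_\nu,\qquad
\varphi'_w\varphi_w1_\nu=\prod_{\nu_a\neq\nu_b}Q_{\nu_a\nu_b}(x_a,x_b)1_\nu .
\end{equation}
Here the congruence is modulo terms with fewer than $\ell(w)$ factors $\tau_a$, and both products are over inversions of $w$, that is, pairs $a<b$ with $w(a)>w(b)$. Such $a$ and $b$ lie in different blocks, so both products are invertible on $1_\nu M$. By \eqref{EInd} and triangularity with respect to length, each element of $\Ind M$ is uniquely of the form $\sum_{y\in D_\la}\varphi_y\otimes v_y$ with $v_y\in M$.

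Let $N$ be the largest submodule of $\Ind M$ annihilated by $1_\la$. The action of $Z_\la$ on $M$ induces an action on $\Ind M$ by $R_\al$-endomorphisms, and this action preserves $N$. Suppose that $N\neq0$. Choose $0\neq v=\sum_y\varphi_y\otimes v_y\in1_\nu N$, so that $v_y\in1_{y^{-1}\nu}M$, and choose $w$ with $v_w\neq0$. For $1\leq p\leq n$, let $E_p$ be the block containing $w^{-1}(p)$, and put
$$f_p(u):=\sum_{\kappa\in I^\la}\ \prod_{c\notin E_p,\ \kappa_c=\nu_p}(u-x_c)1_\kappa\ \in Z_\la[u].$$
Let $T_p$ be the operator on $1_\nu\Ind M$ obtained from $f_p$ by letting $u$ act as left multiplication by $x_p$, and the coefficients act as above. It preserves $1_\nu N$, and
$$T_p(\varphi_y\otimes v_y)=\varphi_y\otimes f_p(x_{y^{-1}(p)})v_y .$$
On $1_{y^{-1}\nu}M$, the operator $f_p(x_{y^{-1}(p)})$ is zero if $y^{-1}(p)\notin E_p$, because the factor with $c=y^{-1}(p)$ then occurs. If $y^{-1}(p)\in E_p$, it is up to sign a product of factors of $r_\la$, and so it is invertible.

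The only $y\in D_\la$ with $y^{-1}(p)\in E_p$ for all $p$ is $w$. Hence $T_1\cdots T_nv=\varphi_w\otimes v'$ with $v'\neq0$. By \eqref{EPhi}, applying $\varphi'_w$ to this element gives a non-zero element of $N\cap(1\otimes M)\subseteq1_\la N$, a contradiction.
\end{proof}

It is essential for the induction below that the next lemma allows one exceptional factor.

\begin{Lemma}\label{LRes}
Let $M=M_1\otimes\dots\otimes M_m$, where $M_i$ is a graded $R_{\be_i}$-module. If $z_{\be_i}$ acts injectively on $M_i$ for all $i$ with at most one exception, then $r_\la$ acts injectively on $M$.
\end{Lemma}
\begin{proof}
It suffices to show that each factor $\rho:=\rho_{\nu_a\nu_b}(x_a,x_b)$ is injective on $1_\nu M$. Let $a$ and $b$ lie in the $i$th and $j$th blocks. By symmetry, we may assume that $z_{\be_i}$ is injective on $M_i$. Then $x_a$ is injective on $M$.

Grade $M$ by the degree of the $j$th tensor factor alone. The operator $\rho_{\nu_a\nu_b}(x_a,0)$ preserves this grading. It is a non-zero scalar times a power of $x_a$, so it is injective. All other terms of $\rho$ raise this grading. Looking at the lowest component of a non-zero vector, we see that $\rho$ is injective.
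\end{proof}

\subsection{Semicuspidal algebras}
Write $\cone X$ for the set of non-negative real linear combinations of $X$. For a total preorder $\preceq$ on $\Phi_+$ and an equivalence class $t$, put
$$\Gamma_t:=\cone t,\qquad \Gamma_{\prec t}:=\cone\{\gamma\in\Phi_+\mid\gamma\prec t\},$$
and define $\Gamma_{\preceq t}$ and $\Gamma_{\succ t}$ similarly. Let $\R t$ be the linear span of $t$. The preorder is {\em convex} \cite{TW,KKOP} if for every class $t$,
\begin{equation}\label{EConvex}
(\Gamma_{\succ t}+\R t)\cap\Gamma_{\prec t}=0=(\Gamma_{\prec t}+\R t)\cap\Gamma_{\succ t}.
\end{equation}
It is a {\em convex order} if, in addition, each class spans a line. For example, comparing the slopes $\theta(\gamma)/\hgt\gamma$ for a linear function $\theta$ gives a convex preorder.

Fix a convex preorder. Let $0\neq\be\in Q_+\cap\Gamma_t$; by \eqref{EConvex}, $\be$ determines $t$. A word in $I^\be$ is {\em semicuspidal} if the weight of each of its initial segments lies in $\Gamma_{\preceq t}$. The {\em semicuspidal algebra} $C_\be$ is the quotient of $R_\be$ by the ideal generated by the $1_\nu$ for all non-semicuspidal words $\nu$.

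Let $\Xi(\al)$ be the finite set of sequences $\la=(\be_1,\dots,\be_m)$ with sum $\al$ such that $0\neq\be_i\in Q_+\cap\Gamma_{t_i}$ for classes $t_1\succ\dots\succ t_m$. We write $\la_{t_i}:=\be_i$, and $\la_t:=0$ for all other classes. Put
$$C_\la:=C_{\be_1}\otimes\dots\otimes C_{\be_m},\qquad\De(\la):=\Ind C_\la,\qquad\De'(\la):=C_\la\otimes_{R_\la}1_\la R_\al .$$
Both $\De(\la)$ and $\De'(\la)$ are free of finite rank over $C_\la$.

We need the following part of the cuspidal decomposition \cite[Theorem 2.19]{TW}, in the formulation of \cite[\S2]{KKOP}.

\begin{Theorem}[Tingley-Webster]\label{TTW}
Let $\Bbbk$ be a field and $\preceq$ a convex order. Up to shift, every simple $R_\al$-module is a quotient of $L_1\circ\dots\circ L_m$ for some $(\be_1,\dots,\be_m)\in\Xi(\al)$ and some simple $C_{\be_i}$-modules $L_i$.
\end{Theorem}

\begin{Corollary}\label{CTW}
Let $\Bbbk$ be a field and $\preceq$ a convex preorder. Every simple $R_\al$-module $L$ is a quotient of a shift of some $\De(\mu)$ with $\mu\in\Xi(\al)$, and then $1_\mu L\neq0$.
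\end{Corollary}
\begin{proof}
Refine the preorder by ordering each class lexicographically according to the coordinates of $\gamma/\hgt\gamma$. This gives a convex order. Indeed, consider a linear relation violating \eqref{EConvex} for the ray of a root $\gamma_0\in t$. By \eqref{EConvex} for $t$, it involves only roots in $t$. It is then excluded by applying the linear map $\gamma\mapsto\gamma-(\hgt\gamma/\hgt\gamma_0)\gamma_0$, which makes the greater roots of $t$ lexicographically positive and the smaller ones lexicographically negative.

Apply Theorem~\ref{TTW} to the refined order, and group the factors according to the classes of $\preceq$. An initial segment of a shuffle is a shuffle of initial segments. So the product of the factors in one class is a module over the semicuspidal algebra for $\preceq$. Thus $L$ is a quotient of $\Ind M$ for a $C_\mu$-module $M$, and hence of a shift of $\De(\mu)$. The latter module is generated by $1_\mu\De(\mu)$.
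\end{proof}

Fix a total order $\leq$ on $\Xi(\al)$ such that $\la<\mu$ whenever $\hgt\la_t<\hgt\mu_t$ for the greatest class $t$ at which these heights differ. If $\al\in\Gamma_t$, then $(\al)$ is the least element. Indeed, by \eqref{EConvex}, the first part of any other sequence belongs to a class greater than $t$.

\begin{Lemma}\label{LWords}
Over any $\Bbbk$, we have $1_\la\De(\mu)=0$ for $\la>\mu$, and $1_\la\De(\la)=1\otimes C_\la$.
\end{Lemma}
\begin{proof}
Suppose that $\nu\in I^\la$ is a shuffle of semicuspidal words $\nu^s$ of weights $\mu_s$. By \eqref{EInd}, it suffices to show that either the heights of $\la$ are lexicographically smaller than those of $\mu$, or $\la=\mu$ and the shuffle is trivial.

Let $t$ be the greatest class with $\la_t\neq0$ or $\mu_t\neq0$. The initial segment of $\nu$ of weight $\la_t$ is a shuffle of initial segments of the $\nu^s$. Denote their weights by $\gamma_s\in\Gamma_{\preceq s}$, where $s\preceq t$. Write $\gamma_t=\gamma'+\gamma''$ with $\gamma'\in\Gamma_t$ and $\gamma''\in\Gamma_{\prec t}$. Then
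$$\la_t-\gamma'=\gamma''+\sum_{s\prec t}\gamma_s\in\R t\cap\Gamma_{\prec t}=0 .$$
So $\gamma_s=0$ for $s\prec t$, and our segment is an initial segment of $\nu^t$. Either $\hgt\la_t<\hgt\mu_t$, and we are done, or the segment is all of $\nu^t$. In the second case we delete it and use induction on the height.
\end{proof}

Let $J_\la$ and $J_\la^+$ be the ideals of $R_\al$ generated by the $1_\mu$ with $\mu\geq\la$ and $\mu>\la$ respectively. Put $\bar R_\la:=R_\al/J_\la^+$. By Lemma~\ref{LWords}, $J_\la^+\De(\la)=0$. So over any $\Bbbk$ there is a natural surjection
\begin{equation}\label{ESurj}
\bar R_\la1_\la\to\De(\la).
\end{equation}

\begin{Lemma}\label{LIdent}
Let $\Bbbk$ be a field. Then the $1_\la$ generate $R_\al$ as an ideal, and \eqref{ESurj} is an isomorphism. Consequently $1_\la\bar R_\la\cong\De'(\la)$ and $1_\la\bar R_\la1_\la\cong C_\la$.
\end{Lemma}
\begin{proof}
By Corollary~\ref{CTW}, no simple module is annihilated by all the $1_\la$. This gives the first assertion.

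For the second, we must show that $1_\nu$ vanishes in $\bar R_\la$ whenever $\nu\in I^\la$ has a non-semicuspidal block. If it does not, there is a simple $\bar R_\la$-module $L$ with $1_\nu L\neq0$. Choose $\mu$ as in Corollary~\ref{CTW}. Since $1_\mu L\neq0$, we have $\mu\leq\la$. Since $1_\nu\De(\mu)\neq0$, Lemma~\ref{LWords} gives $\mu=\la$ and $1_\nu C_\la\neq0$, a contradiction.

The last two isomorphisms follow using the anti-involution and Lemma~\ref{LWords}.
\end{proof}

\subsection{The stratification}

\begin{Theorem}\label{TKLR}
Let $\Bbbk$ be a field, $0\neq\al\in Q_+$ and $\la\in\Xi(\al)$.
\begin{enumerate}
\item[{\rm (i)}] $\De(\la)$ has no non-zero submodule annihilated by $1_\la$.
\item[{\rm (ii)}] The ideals $J_\la,J_\la^+$ and the modules $R_\al1_\la$ form a stratifying chain, and multiplication gives an isomorphism
\begin{equation}\label{ELayer}
\De(\la)\otimes_{C_\la}\De'(\la)\cong J_\la/J_\la^+ .
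\end{equation}
\item[{\rm (iii)}] If $\al\in\Gamma_t$ for some class $t$, then $z_\al$ acts injectively on $C_\al$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We prove the three statements together by induction on $\hgt\al$.

(i) If $\la=(\al)$, then $1_\la=1$ and there is nothing to prove. Otherwise the parts of $\la$ have smaller height than $\al$, so (iii) holds for them. Now apply Lemmas~\ref{LRes} and~\ref{LSub} to $C_\la$.

(ii) This follows from (i) and Lemmas~\ref{LIdent} and~\ref{LCrit}.

(iii) Put $z:=z_\al$ and $J:=J^+_{(\al)}$. By Lemma~\ref{LIdent}, $C_\al=R_\al/J$. Let $N$ be the kernel of $z$ on $C_\al$. As $z$ is injective on $R_\al$, the Snake Lemma embeds a shift of $N$ into $J/zJ$. Since $(\al)$ is the least element of $\Xi(\al)$, the module $N$ is annihilated by $1_\la$ for every $\la\neq(\al)$.

By (ii), $J$ has a finite filtration whose sections are shifts of modules $\De(\la)$ with $\la=(\be_1,\dots,\be_m)$ and $m\geq2$. The action of $z$ on $\De(\la)$ is induced by that of $z_{\be_1}\otimes\dots\otimes z_{\be_m}$ on $C_\la$, and each $z_{\be_i}$ is injective by induction. So $J/zJ$ is filtered by shifts of the modules $\De(\la)/z\De(\la)$. Each of these is in turn filtered by shifts of the modules
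$$C_{\be_1}\circ\dots\circ(C_{\be_i}/z_{\be_i}C_{\be_i})\circ\dots\circ C_{\be_m}\qquad(1\leq i\leq m).$$
By Lemmas~\ref{LRes} and~\ref{LSub}, such a module has no non-zero submodule annihilated by $1_\la$. Intersecting this finite filtration of $J/zJ$ with the image of $N$, we find that all sections are zero. Hence $N=0$.
\end{proof}

As $\De(\la)$ is free of finite rank over $C_\la$, the algebra $R_\al$ is properly stratified. By Theorem~\ref{TCPS}, so is its module category. To put this in the exact form of \cite{K}, discard the $\la$ with $C_\la=0$ and choose a basic full idempotent $\varepsilon\in C_\la$. Then $\De(\la)\varepsilon$ is the multiplicity-free sum of the indecomposable standard modules of the stratum. It is finitely generated and projective over $\varepsilon C_\la\varepsilon$, which is Morita equivalent to $C_\la$.

\begin{Corollary}\label{CKLR}
Let $\Bbbk$ be a field and $\la,\mu\in\Xi(\al)$.
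\begin{enumerate}
\item[{\rm (i)}] If $\la\neq\mu$, then $\Hom(\De(\la),\De(\mu))=0$.
\item[{\rm (ii)}] If $\la$ has $m$ parts, then $\pd\De(\la)\leq\hgt\al-m$.
\item[{\rm (iii)}] The graded dimensions $\dim_q1_\nu C_\be1_\kappa$ do not depend on $\Bbbk$ or on the parameters.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) If $\la>\mu$, then $1_\la\De(\mu)=0$, while $\De(\la)$ is generated by $1_\la\De(\la)$. If $\la<\mu$, the image of any homomorphism is annihilated by $1_\mu$, so it is zero by Theorem~\ref{TKLR}(i).

(ii) We use induction on $\hgt\al$. For $m\geq2$, tensor together projective resolutions of the $C_{\be_i}$ over the $R_{\be_i}$, and induce. For $m=1$, the kernel of $R_\al\to C_\al$ is filtered by modules of projective dimension at most $\hgt\al-2$, by \eqref{ELayer}.

(iii) By \eqref{ELayer},
$$\dim_q1_\nu R_\be1_\kappa=\sum_{\la\in\Xi(\be)}\ \sum_{w,y\in D_\la}q^{\deg(1_\nu\tau_w)+\deg(1_\kappa\tau_y)}\dim_q1_{w^{-1}\nu}C_\la1_{y^{-1}\kappa},$$
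where words outside $I^\la$ contribute zero. The left hand side is independent of $\Bbbk$ and of the parameters by the Basis Theorem. So are the terms with $\la\neq(\be)$, by induction on the height. The remaining term is $\dim_q1_\nu C_\be1_\kappa$.
\end{proof}

\subsection{Arbitrary ground rings}
Over a general ring the algebra $R_\al$ is not Laurentian and need not be Noetherian, so the next statement requires the setting of Section~\ref{SDef}.

\begin{Theorem}\label{TRing}
Let $\Bbbk$ be any commutative ring. The graded components of each $C_\be$ are finitely generated projective $\Bbbk$-modules, whose ranks do not depend on $\Bbbk$ or on the parameters. Theorem~\ref{TKLR}(ii) holds over $\Bbbk$. Both $R_\al$ and $\Mod{R_\al}$ are properly stratified, with standard modules $\De(\la)$ and strata $C_\la$.
\end{Theorem}
\begin{proof}
First take the universal ground ring $\Bbbk_0$. It is obtained from $\Z$ by adjoining indeterminate coefficients for the $Q_{ij}$, subject to $Q_{ij}(u,v)=Q_{ji}(v,u)$, and inverting those required to be units. This is a Noetherian domain. The graded components of $C_\be$, $\De(\la)$ and $\bar R_\la$ are finitely generated over $\Bbbk_0$, and their formation commutes with base change.

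By Corollary~\ref{CKLR}(iii), each graded component of $C_\be$ has the same dimension over all residue fields of $\Bbbk_0$. It is therefore projective. So \eqref{ESurj} splits over $\Bbbk_0$. By Lemma~\ref{LIdent} its kernel vanishes over every residue field, and hence is zero. In the same way, the quotient of $R_\al$ by the ideal generated by all $1_\la$ is zero. Thus Lemma~\ref{LIdent} holds over $\Bbbk_0$.

The multiplication map $\De(\la)\otimes_{C_\la}\De'(\la)\to\bar R_\la$ has image $J_\la/J_\la^+$. Its source is projective over $\Bbbk_0$, and the map is injective over the fraction field by Theorem~\ref{TKLR}. So it is injective, and \eqref{ELayer} holds over $\Bbbk_0$.

All sections of the chain $(J_\la)$ are now projective over $\Bbbk_0$. So the chain and the isomorphisms \eqref{ESurj} and \eqref{ELayer} are preserved by every base change $\Bbbk_0\to\Bbbk$, and every choice of $\Bbbk$ and of parameters arises in this way. Conditions {\tt (SI1)} and {\tt (SI2)} follow from \eqref{ELayer} as in Lemma~\ref{LCrit}. Finally, $\De(\la)$ is free of finite rank over $C_\la$, and Theorem~\ref{TCPS}(ii) gives the statement about the module category.
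\end{proof}

\end{document}
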